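# The Capacity of Reconstruction from Adversarially Chosen Noisy Substrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the recovery of $k$ coded strands of length $n$ from noisy reads whose locations are chosen by an adversary. The adversary sees both the codeword and the noise. It is bound only by a minimum read length and a minimum overlap between consecutive reads. Earlier work on this model allows a bounded number of substitutions per read. Here the reads pass through a memoryless channel that may substitute, insert and delete a constant fraction of the symbols. We determine the capacity exactly, in terms of the ordinary capacity of that channel, for strands of logarithmic or greater length. We first prove a strong converse, and then construct codes that meet it and are encoded and decoded in polynomial time. For short strands, the answer shows that the known noiseless upper bound is not always attainable.

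## I. Introduction

A sequencer returns an unordered pool of short, noisy substrings of the stored DNA strands. Worst-case studies of this process began with two extreme models. In one, every substring of a given length is read [2], [3]. In the other, the strand is torn into disjoint pieces [4].

Yehezkeally, Bar-Lev, Marcovich and Yaakobi [1] joined the two. They allow any collection of reads of length at least $\ell_{\min}$ in which consecutive reads overlap in at least $\ell_{\rm over}$ positions. For one noiseless strand with $\ell_{\min}\approx a\log n$, $a>1$, and $\ell_{\rm over}\approx\gamma\ell_{\min}$, they found the optimal rate to be $\min\{1,\frac{1-1/a}{1-\gamma}\}$.

Wei, Schwartz and Ge [5] extended this to many strands and to a fixed number of substitutions per read. Their bounds meet for long strands, but in general leave a gap when the strand length is logarithmic in the size of the pool. Neither work covers a constant error rate, insertions or deletions.

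Constant error rates have been studied when the read locations are fixed or random. Liu and Raviv [10] recently determined the capacities, under substitutions, of the noisy torn-paper channel and of the noisy shuffling channel of [9]. In both, reads do not overlap. For random overlapping reads, the noiseless case is treated in [6], and bounds for erasures are given in [7], [8].

We combine worst-case overlapping reads with a constant rate of random edits. Let $C$ be the capacity of the channel that corrupts the reads. Measure lengths in units of $\log(nk)$, so that reads have length at least $a$, overlaps at least $\gamma a$, and strands have length $\beta$. For long strands ($\beta=\infty$) we prove that the capacity is
$$\min\Big\{C,\ \frac{(C-1/a)^+}{1-\gamma}\Big\},$$
and for finite $\beta$ that it is
$$\frac1\beta\min_{m\ge1}\Big(C\max\{ma,\ \beta+(m-1)\gamma a\}-m\Big)^+ .$$
The integer $m$ is the number of reads per strand. Each symbol that is read is worth $C$, and each read costs one index.

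The upper bound needs only a fragmentation fixed in advance. The codes withstand an adversary who first inspects many noisy copies of every strand. That extra power therefore costs nothing in rate.

Section II defines the channel and states the main theorem. Section III supplies inner codes. Section IV proves the upper bound, and Section V gives the matching construction. Section VI evaluates the formula and treats the noiseless case, and Section VII concludes.

## II. Definitions and Preliminaries

Let $\Sigma$ be an alphabet of size $q\ge2$. Logarithms are to base $q$. We write $[n]=\{0,\dots,n-1\}$ and $x^+=\max\{x,0\}$.

A *read channel* $W$ replaces each input symbol $\sigma\in\Sigma$, independently, by a random string $W(\sigma)$ over a finite alphabet $\Gamma$, and concatenates the results. The string $W(\sigma)$ may be empty. We assume that $\mathbb E\,e^{\tau|W(\sigma)|}<\infty$ for some $\tau>0$ and all $\sigma$. This includes every discrete memoryless channel, and any mixture of independent substitutions, deletions and geometric insertions. Fix an integer $\mu>\max_\sigma\mathbb E|W(\sigma)|$.

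Let $C_b$ be the largest mutual information between an input in $\Sigma^b$ and its output. Revealing the boundary between two blocks shows that $C_{b+b'}\le C_b+C_{b'}$. Hence
$$C\triangleq\lim_{b\to\infty}C_b/b=\inf_bC_b/b$$
exists. It is the capacity of $W$ [11].

**Definition 1** (following [1]). An *$(\ell_{\min},\ell_{\rm over})$-trace* of $[n]$ is a family of intervals $[i_j,i_j+\ell_j)\subseteq[n]$, $1\le j\le m$, such that

- $0=i_1<i_2<\dots<i_m$ and $i_m+\ell_m=n$;
- $\ell_j\ge\ell_{\min}$ for all $j$;
- $i_j+\ell_j-i_{j+1}\ge\ell_{\rm over}$ for all $j<m$.

When $\ell_{\rm over}=0$, consecutive intervals may abut.

**Definition 2.** The *noisy trace channel with $\Delta$ copies* acts on a multiset of $k$ strands from $\Sigma^n$ as follows.

1. Each strand is passed through $W$ independently $\Delta$ times.
2. An adversary sees the code, the message, and the output of every symbol in every copy. For each strand it chooses an $(\ell_{\min},\ell_{\rm over})$-trace, and for each interval of that trace it chooses one of the copies.
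3. The *read* of an interval is the concatenated output of its symbols in the chosen copy. The decoder receives the multiset of all reads.

The *error probability* of a message is the probability, over step 1, that some choice in step 2 makes the decoder fail.

Put $N=nk$ and $\lambda=\log N$. The *rate* of a code $\mathcal C$ is $\frac1N\log|\mathcal C|$. Throughout, $N\to\infty$, $n\ge\ell_{\min}>\ell_{\rm over}\ge0$, and
$$\frac{\ell_{\min}}\lambda\to a\in(0,\infty),\qquad \frac{\ell_{\rm over}}{\ell_{\min}}\to\gamma\in[0,1),\qquad \frac n\lambda\to\beta\in[a,\infty].$$
We also assume $\Delta\to\infty$ and $\Delta=N^{o(1)}$.

This model contains independent noise on every read, provided no position is read more than $\Delta$ times. Indeed, such a family of intervals can be coloured with $\Delta$ colours so that intersecting intervals get different colours.

**Theorem 3.** *Define*
$$R^*=\begin{cases}\displaystyle\frac1\beta\min_{m\in\mathbb Z,\ m\ge1}\big(C\max\{ma,\ \beta+(m-1)\gamma a\}-m\big)^+, & \beta<\infty,\\[3mm] \displaystyle\min\Big\{C,\ \frac{(C-1/a)^+}{1-\gamma}\Big\}, & \beta=\infty.\end{cases}$$

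1. *At any fixed rate above $R^*$, the average error probability of every code tends to $1$.*
2. *At any fixed rate below $R^*$, there are codes with average error probability $N^{-\Omega(1)}$. They are specified by tables of polynomial size, and are encoded and decoded in polynomial time. After half the messages are discarded, the maximal error probability is also $N^{-\Omega(1)}$.*

## III. Inner Codes

The construction uses the noise only through the next lemma. It is the achievability part of Dobrushin's theorem [11] with an exponential error bound. We include the random-coding proof.

**Lemma 4.** *Let $0<C'<C$. There is $c>0$ such that the following holds for all large $s$. Let $Q$ be the largest power of $2$ not exceeding $q^{C's}$. Then there are maps*
$$\mathrm{Enc}:\mathbb F_Q\to\Sigma^s,\qquad \mathrm{Dec}:\Gamma^*\to\mathbb F_Q\cup\{\bot\}$$
*such that $\mathrm{Dec}(\boldsymbol y)=\bot$ unless $1\le|\boldsymbol y|\le\mu s$, and*
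$$\Pr[\mathrm{Dec}(W(\mathrm{Enc}(z)))\ne z]\le q^{-cs}\qquad\text{for every }z\in\mathbb F_Q .$$

*Proof.* Let $\delta=(C-C')/4$, and choose $b$ with $\frac1b\log(e(2\mu b+1))\le\delta$. Let the distribution $P$ on $\Sigma^b$ attain $C_b$. Write
$$\imath(\boldsymbol x;\boldsymbol y)=\log\frac{W(\boldsymbol y|\boldsymbol x)}{(PW)(\boldsymbol y)},$$
with value $-\infty$ when the numerator vanishes. Draw $2Q+2$ random codewords. Each consists of $r=\lfloor s/b\rfloor$ independent blocks with law $P$, padded to length $s$.

Say that a codeword with blocks $\boldsymbol x_1,\dots,\boldsymbol x_r$ *explains* $\boldsymbol y$ if $|\boldsymbol y|\le\mu s$ and there is a decomposition $\boldsymbol y=\boldsymbol y_1\circ\dots\circ\boldsymbol y_r\circ\boldsymbol y'$ with
$$\sum_j\imath(\boldsymbol x_j;\boldsymbol y_j)\ge(C-\delta)s .$$
The decoder returns the codeword that explains $\boldsymbol y$ if there is exactly one, and $\bot$ otherwise.

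For the transmitted codeword and the true decomposition, the summands are i.i.d. with mean $C_b\ge bC$, and $\mathbb E\,q^{-\imath}\le1$. Chernoff's bound, applied to this sum and to $|\boldsymbol y|$, shows that the transmitted codeword explains the output except with exponentially small probability.

A fixed $\boldsymbol y$ of length at most $\mu s$ has at most $\binom{\mu s+r}{r}\le q^{\delta s}$ decompositions. For an independent block $\boldsymbol X\sim P$ we have $\mathbb E\,q^{\imath(\boldsymbol X;\boldsymbol y_j)}\le1$. By Markov's inequality, another codeword explains $\boldsymbol y$ with probability at most $q^{-(C-2\delta)s}$. Summing over the codewords gives $O(q^{-2\delta s})$.

Thus some code has exponentially small average error. Keep its better half, and remove the codeword, if any, to which the empty string is decoded. At least $Q$ codewords remain. Keep $Q$ of them, and replace all other decoder outputs by $\bot$. ∎

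## IV. Bounds

The adversary will cut all strands into reads of one length, with independent noise. We therefore need a bound for $M$ unordered noisy reads.

For substitution noise, the resulting rate bound is the noisy shuffling converse established by Liu and Raviv [10]. We need a strong converse for general read channels, and prove it directly. The sampling step is the covering idea from channel resolvability [12].

**Lemma 5.** *Let $V$ be a channel from a finite set $\mathcal X$ to a countable set $\mathcal Y$. Let $\Pi$ be a distribution on $\mathcal Y$, let $\mathcal Y_0\subseteq\mathcal Y$ be finite and nonempty, and let $\theta\in\mathbb R$. Call $(x,y)$ typical if $y\in\mathcal Y_0$ and $V(y|x)\le q^\theta\Pi(y)$. Suppose every input produces an atypical pair with probability at most $\xi$.*

*Each message of a code $\mathcal C$ is sent as $M$ inputs to independent uses of $V$, and the decoder receives the multiset of outputs. For $0<\epsilon<1$ and $\kappa=8\ln(4|\mathcal Y_0|)$, the average success probability is at most*
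$$\frac\xi\epsilon+\frac{(|\mathcal X|+1)^{3\epsilon M}}{|\mathcal C|}\Big(8e+\frac{2e\kappa q^\theta}{\epsilon M}\Big)^M .$$

*Proof.* Let $V'(y|x)$ equal $V(y|x)$ on typical pairs and $0$ elsewhere. For a codeword $(x_1,\dots,x_M)$, put $f(y)=\sum_iV'(y|x_i)$.

We claim that the codeword has a sub-multiset $S$ with $|S|\le2\epsilon M$ such that, for all $y$,
$$f(y)\le f_S(y)\triangleq\frac2\epsilon\sum_{x\in S}V(y|x)+\frac\kappa\epsilon q^\theta\Pi(y).\tag{1}$$
Put each $x_i$ in $S$ independently with probability $\epsilon$. Inequality (1) is automatic unless $y\in\mathcal Y_0$ and $\epsilon f(y)>\kappa q^\theta\Pi(y)$.

In that case, $\sum_{x\in S}V'(y|x)$ is a sum of independent terms in $[0,q^\theta\Pi(y)]$ with mean $\epsilon f(y)$. It falls below half its mean with probability at most $e^{-\kappa/8}=1/(4|\mathcal Y_0|)$. Also $\Pr[|S|>2\epsilon M]\le1/2$. The claim follows from a union bound.

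Fix such an $S$ for every message. There are at most $(|\mathcal X|+1)^{2\epsilon M}$ possible multisets $S$, and each satisfies
$$\sum_yf_S(y)\le G\triangleq4M+\kappa q^\theta/\epsilon .$$

Present the outputs in uniformly random order, and let $U(y)=M\sum_{x\in\mathcal X}V(y|x)$. Consider the probability that the output is $(y_1,\dots,y_M)$ and that $J$ is the set of its positions arising from atypical pairs. This is an average over the bijections between outputs and inputs. Extending the sum to all maps bounds it by
$$\frac1{M!}\prod_{j\notin J}f_S(y_j)\prod_{j\in J}U(y_j).\tag{2}$$

We have $\Pr[|J|>\epsilon M]\le\xi/\epsilon$. Expression (2) depends on the message only through $S$, and $\sum_yU(y)\le G|\mathcal X|$. Its sum over all outputs and all $J$ with $|J|\le\epsilon M$ is therefore at most
$$\frac{2^MG^M|\mathcal X|^{\epsilon M}}{M!}\le|\mathcal X|^{\epsilon M}\Big(\frac{2eG}M\Big)^M.$$

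For each output, the decoder's probabilities of returning the different messages sum to at most $1$. So the last display bounds the sum, over messages sharing the same $S$, of the probabilities of success with $|J|\le\epsilon M$. Summing over $S$ proves the lemma. ∎

**Lemma 6.** *Fix $0<\epsilon<1$ and let $L\to\infty$. Suppose $M$ strings of length $L$ pass independently through $W$ and are received without order. If*
$$\log|\mathcal C|\ge M\big((CL-\log M)^++5\epsilon L\big),$$
*then the average success probability tends to $0$, uniformly in $M\ge1$.*

*Proof.* Choose $b$ with $(C_b+\log2)/b\le C+\epsilon/2$. Let $V$ split its input into $\lfloor L/b\rfloor$ blocks, report the output of each block separately, and report the remaining input symbols without noise. The output of $W$ can be simulated from that of $V$, so it suffices to treat $V$.

The capacity-achieving output law for one block is within relative entropy $C_b$ of the output law of every input block [13]. Let $\Pi_b$ be its average with the output law of a uniform input block. For every input block $\boldsymbol x$, the variable
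$$\log\frac{W(\boldsymbol Y|\boldsymbol x)}{\Pi_b(\boldsymbol Y)},\qquad \boldsymbol Y\sim W(\cdot|\boldsymbol x),$$
has mean at most $C_b+\log2$. It is bounded above by $b+\log2$, and is less than $-t$ with probability at most $q^{-t}$. So its variance is finite.

Let $\Pi$ be the product of copies of $\Pi_b$ and the uniform law on the remaining symbols. Let $\theta=(C+\epsilon)L$, and let $\mathcal Y_0$ consist of the outputs whose blocks have total length at most $\mu L$. Chebyshev's inequality gives $\xi=o(1)$, and $\kappa=O(L)$.

By Lemma 5, the success probability is at most
$$o(1)+|\mathcal C|^{-1}q^{M((CL-\log M)^++4\epsilon L+O(\log L))}=o(1).\qquad∎$$

**Theorem 7.** *Part 1 of Theorem 3 holds, even for an adversary that fixes its choices in advance.*

*Proof.* For an integer $m\ge1$, put
$$L=\max\Big\{\ell_{\min},\ \Big\lceil\frac{n+(m-1)\ell_{\rm over}}m\Big\rceil\Big\}.$$
If $m=1$, read each strand whole. Otherwise use the intervals of length $L$ starting at $\lfloor j(n-L)/(m-1)\rfloor$, $j\in[m]$. Since $(n-L)/(m-1)\le L-\ell_{\rm over}$, consecutive intervals overlap in at least $\ell_{\rm over}$ positions.

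In each case below the starting points are distinct, and every interval meets $O(1)$ others. Since $\Delta\to\infty$, intersecting intervals can be taken from different copies. All $M=km$ reads then have independent noise. Moreover $ML=O(N)$, so the term $5\epsilon L$ in Lemma 6 adds only $O(\epsilon)$ to the rate.

Suppose $\beta<\infty$. Take a fixed $m$ attaining the minimum in Theorem 3, with $m=1$ if $\beta=a$. Then $\log M=(1-o(1))\lambda$ and $mL/\lambda\to\max\{ma,\beta+(m-1)\gamma a\}$. Hence
$$\frac MN(CL-\log M)^+\to R^*.$$

Suppose $\beta=\infty$. The choice $m=1$ gives the bound $C$. The choice $m=\lceil(n-\ell_{\rm over})/(\ell_{\min}-\ell_{\rm over})\rceil$ gives
$$L=\ell_{\min},\qquad M=(1+o(1))\frac N{(1-\gamma)a\lambda},$$
and hence the bound $(C-1/a)^+/(1-\gamma)$.

As $\epsilon$ is arbitrary, the theorem follows. ∎

## V. A Construction of Noisy Trace Codes

If $Ca\le1$ then $R^*=0$, so assume $Ca>1$.

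Each strand will be a sequence of inner codewords, grouped into blocks. The decoder does not try to locate a read or to synchronize with it. It parses every read in every possible way, and keeps all the short words over $\mathbb F_Q$ that result. We show that few blocks can be assembled from these words, whatever the adversary does. A separate affine code for each block then selects the right one.

Counting possible assemblies is also how achievability is proved for random noiseless reads in [6]. Here the count must tolerate wrong parses, and it must hold for all traces at once.

### A. Encoding

Fix a small $\epsilon>0$. Let $s=\lfloor\epsilon\lambda\rfloor$ and $C'=C-\epsilon$, and take $Q$, $\mathrm{Enc}$ and $\mathrm{Dec}$ from Lemma 4. Divide each strand into $n_s=\lfloor n/s\rfloor$ *segments* of length $s$ and a shorter tail. Put
$$A=\lfloor\ell_{\min}/s\rfloor-1,\qquad g=\lfloor\ell_{\rm over}/s\rfloor-1,\qquad h=A-g,\qquad D=\lambda/\log Q .$$
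Thus $Q^D=N$. For small $\epsilon$ and large $N$ we have $A>D$ and $1\le h\le A+1$.

The block length $B$ and the margin $\omega$ are
$$(B,\omega)=\begin{cases}(n_s,\ 0),&\beta<\infty,\\(\lceil\epsilon^{-2}\rceil,\ h),&\beta=\infty.\end{cases}$$
Each strand contains $\lfloor n_s/B\rfloor$ disjoint *blocks* of $B$ consecutive segments. Finally, let
$$K_0=\min_{m\ge1}\big(\max\{mA,\ B+(m-1)g\}-mD\big),\qquad K=\lfloor K_0\rfloor-2\omega-2.\tag{3}$$

The numbers $A,B,D,K$ stay bounded as $N\to\infty$, while $Q=N^{\Theta(1)}$. The proof of Theorem 12 shows that $K\ge1$ for small $\epsilon$.

**Construction A.** For each block $j$ of each strand, fix a matrix $G_j\in\mathbb F_Q^{B\times K}$ and a vector $\boldsymbol c_j\in\mathbb F_Q^B$. Also fix a symbol for each segment outside the blocks. These are the *tables* of the code. A message is encoded in three steps.

1. Collect the blocks into groups of $\lceil D\rceil$. Encode the message by a Reed–Solomon code of rate $1-\epsilon+o(1)$ over the field of size $Q^{K\lceil D\rceil}\ge N$, with one coordinate per group. This gives each block a vector $\boldsymbol u_j\in\mathbb F_Q^K$. Leftover blocks receive $\boldsymbol 0$.
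2. Assign to the segments of block $j$ the symbols of $\boldsymbol z_j=G_j\boldsymbol u_j+\boldsymbol c_j$.
3. Write $\mathrm{Enc}(z)$ in each segment carrying the symbol $z$. Fill each tail with a fixed letter. □

For the analysis, choose all table entries independently and uniformly. For any fixed message, the segment symbols are then independent and uniform. They are also jointly independent of the matrices $G_j$.

### B. Decoding

A *gram* is an element of $\mathbb F_Q^A$. A string $\boldsymbol y$ *yields* the gram $(v_1,\dots,v_A)$ if $\boldsymbol y=\boldsymbol y_1\circ\dots\circ\boldsymbol y_A$ with $\mathrm{Dec}(\boldsymbol y_i)=v_i$ for all $i$. Such a string is nonempty and has length at most $A\mu s$.

Wrong parses may produce some prefixes far more often than others, and the decoder must discard these. To define them, let $T=\lceil\lambda^2\rceil$. An *origin* is a segment or a tail. For an origin $t$, let $\mathcal W_t$ be the set of grams yielded by substrings of noisy copies that

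- start within the first $T$ symbols of the output of $t$, and
- lie within the output of $t$ and the next $T$ origins of its strand, or as many as exist.

There are at most $N$ origins, and
$$|\mathcal W_t|\le\Lambda\triangleq\Delta T(\mu s)^A=N^{o(1)}.$$
Put $\mathcal W^*=\bigcup_t\mathcal W_t$. This set does not depend on the adversary.

Let $\eta=1/(2B)$. For $0\le p<A$ and $\boldsymbol v\in\mathbb F_Q^p$, let $\pi(\boldsymbol v)$ be the expected number of origins $t$ for which $\mathcal W_t$ contains a gram with prefix $\boldsymbol v$. The expectation is over the noise and over independent uniform segment symbols.

Call $\boldsymbol v$ *popular* if $\pi(\boldsymbol v)>Q^{D-p+\eta}$. The empty string is not popular. Since $\sum_{\boldsymbol v\in\mathbb F_Q^p}\pi(\boldsymbol v)\le N\Lambda$,
$$\text{at most a fraction }\Lambda Q^{-\eta}\text{ of }\mathbb F_Q^p\text{ is popular.}\tag{4}$$
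A gram is *admissible* if none of its proper prefixes is popular. This property does not depend on the message or on the random tables. It is stored in one further table.

For a set $\mathcal W$ of grams, let $\mathcal L(\mathcal W)$ consist of those $\boldsymbol z\in\mathbb F_Q^B$ that have locations $0\le w_0<\dots<w_r\le B-A$ with
$$w_0\le\omega,\qquad w_r\ge B-A-\omega,\qquad w_i-w_{i-1}\le h,$$
such that the gram of $\boldsymbol z$ at each $w_i$ is admissible and lies in $\mathcal W$. The set $\mathcal L(\mathcal W)$ is monotone in $\mathcal W$.

The decoder forms the set $\mathcal W$ of all grams yielded by substrings of reads. For each block $j$, it looks for the unique $\boldsymbol u$ with $G_j\boldsymbol u+\boldsymbol c_j\in\mathcal L(\mathcal W)$, and takes $\boldsymbol 0$ if there is no unique choice. It then decodes the Reed–Solomon code.

Since $A$, $B$ and $K$ are bounded, all tables have polynomial size. Exhaustive search carries out these steps in time polynomial in $N$ and the total length of the reads.

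### C. Correctness

We first show that the transmitted block can be assembled from every trace.

**Lemma 8.** *Suppose $\mathrm{Dec}$ correctly decodes every copy of every segment of block $j$, and all grams of $\boldsymbol z_j$ are admissible. Then $\boldsymbol z_j\in\mathcal L(\mathcal W)$ for every choice of the adversary.*

*Proof.* In the strand containing the block, let $[\sigma_i,\tau_i)$ be the range of segments lying wholly inside the $i$-th interval of the trace. Then
$$\tau_i-\sigma_i\ge A,\qquad\tau_i-\sigma_{i+1}\ge g .$$
The first range starts at $0$ and the last ends at $n_s$. So the set $\mathcal U=\bigcup_i[\sigma_i,\tau_i-A]$ contains $0$ and $n_s-A$.

We claim that $\mathcal U$ meets $(w,w+h]$ for every integer $0\le w<n_s-A$. Take the least $i$ with $\tau_i-A>w$. If $\sigma_i\le w+1$, then $w+1\in\mathcal U$. Otherwise $i>1$, and
$$w<\sigma_i\le\tau_{i-1}-g\le w+A-g=w+h .$$
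This proves the claim.

Now take the elements of $\mathcal U$ at which a whole gram lies inside block $j$. Relative to the start of the block, they satisfy the conditions on $w_0,\dots,w_r$. The $A$ segments at each such location lie in a single read, and parsing that read at the true boundaries yields their gram. ∎

Next we bound the number of all assemblies.

**Lemma 9.** *With probability $1-e^{-\Omega(\lambda^2)}$, both of the following hold.*

1. *$\mathcal W\subseteq\mathcal W^*$ for every choice of the adversary.*
2. *For every $p<A$ and every $\boldsymbol v\in\mathbb F_Q^p$ that is not popular, at most $Q^{(D-p)^++2\eta}$ grams of $\mathcal W^*$ have prefix $\boldsymbol v$.*

*Proof.* By the exponential moment assumption, a given copy of a given origin has length greater than $T$ with probability $e^{-\Omega(\lambda^2)}$.

In a fixed copy, the outputs of the segments are independent. By Lemma 4, each is nonempty with probability at least $1/2$. Hence $T$ consecutive segments output at least $T/4\ge A\mu s$ symbols, except with probability $e^{-\Omega(\lambda^2)}$.

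A union bound over the origins and copies excludes all these events. Then every nonempty substring of a copy with length at most $A\mu s$ is among those used to define some $\mathcal W_t$. Reads are substrings of copies, so part 1 follows.

For part 2, fix $\boldsymbol v$. Split the origins into $T+1$ classes according to their position in the strand modulo $T+1$. Within a class the sets $\mathcal W_t$ are independent. The number of them containing a gram with prefix $\boldsymbol v$ is therefore a sum of independent indicators, with mean at most $Q^{D-p+\eta}$. Put
$$H=\frac{Q^{(D-p)^++2\eta}}{\Lambda(T+1)} .$$
Since $Q^\eta=N^{\Omega(1)}$, the number $H$ exceeds six times this mean, and $H=N^{\Omega(1)}$. By Chernoff's bound, the sum exceeds $H$ with probability at most $2^{-H}$.

If no class exceeds $H$, then at most $\Lambda(T+1)H$ grams have prefix $\boldsymbol v$. A union bound over the classes and the polynomially many $\boldsymbol v$ finishes the proof. ∎

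**Lemma 10.** *If part 2 of Lemma 9 holds, then*
$$|\mathcal L(\mathcal W^*)|\le2^BQ^{B-K_0+2\omega+1}.$$

*Proof.* There are at most $2^B$ choices of $w_0,\dots,w_r$. Fix one, and build $\boldsymbol z$ from left to right. The symbols before the first gram and after the last have at most $Q^{2\omega}$ values. The first gram has at most $Q^{D+2\eta}$ values.

Let $d_i=w_i-w_{i-1}$. If $d_i\le A$, the first $A-d_i$ symbols of the next gram are already determined. They cannot be popular, so the gram has at most
$$Q^{(d_i-A+D)^++2\eta}$$
values. If $d_i=A+1$, we choose one skipped symbol and then any gram of $\mathcal W^*$, and the same bound results.

Let $m-1$ be the number of indices $i$ with $d_i>A-D$. These steps have total length at most $\min\{(m-1)h,\ B-A\}$. Using $h=A-g$, we obtain
$$\begin{aligned}D+\sum_i(d_i-A+D)^+&\le D+\min\{(m-1)h,\ B-A\}-(m-1)(A-D)\\&=B-\big(\max\{B+(m-1)g,\ mA\}-mD\big)\\&\le B-K_0 .\end{aligned}$$
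There are at most $B$ grams, so the terms $2\eta$ add up to at most $1$. ∎

**Theorem 11.** *For some choice of the tables, Construction A has average error probability $N^{-\Omega(1)}$.*

*Proof.* Fix a message, and let $\mathcal E$ be the event in Lemma 9. Call block $j$ *faulty* if at least one of the following occurs.

- Some copy of one of its segments is decoded incorrectly.
- Some gram of $\boldsymbol z_j$ is not admissible.
- $G_j\boldsymbol u+\boldsymbol c_j\in\mathcal L(\mathcal W^*)$ for some $\boldsymbol u\ne\boldsymbol u_j$.

The first event has probability at most $B\Delta q^{-cs}$. By (4), the second has probability at most $BA\Lambda Q^{-\eta}$.

For the third, condition on all segment symbols and all noisy copies. This determines $\mathcal E$ and $\mathcal W^*$, and leaves $G_j$ uniform. For $\boldsymbol u\ne\boldsymbol u_j$, the vector
$$G_j\boldsymbol u+\boldsymbol c_j=\boldsymbol z_j+G_j(\boldsymbol u-\boldsymbol u_j)$$
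is then uniform in $\mathbb F_Q^B$. On $\mathcal E$, Lemma 10 and (3) bound the probability of the third event by
$$Q^K\cdot2^BQ^{-K_0+2\omega+1}\le2^B/Q .$$

Thus, for each block, the probability that $\mathcal E$ holds and the block is faulty is $N^{-\Omega(1)}$. By Markov's inequality, with probability $1-N^{-\Omega(1)}$ the event $\mathcal E$ holds and at most a fraction $\epsilon/3$ of the groups contain a faulty block.

This event does not involve the adversary. When it holds, consider any choice of traces and copies. For every non-faulty block, Lemma 8 puts $\boldsymbol z_j$ in $\mathcal L(\mathcal W)$, and the inclusion $\mathcal L(\mathcal W)\subseteq\mathcal L(\mathcal W^*)$ excludes every $\boldsymbol u\ne\boldsymbol u_j$. The Reed–Solomon code corrects the remaining groups.

Averaging over messages shows that some tables have the stated error probability. ∎

### D. The construction's rate

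**Theorem 12.** *The rate of Construction A approaches $R^*$ as $N\to\infty$ and then $\epsilon\to0$.*

*Proof.* Each block carries $K\log Q=(C'+o(1))Ks$ information symbols, before the outer code's factor $1-\epsilon$. For large $N$,
$$\epsilon A=a+O(\epsilon),\qquad\epsilon g=\gamma a+O(\epsilon),\qquad\epsilon D=1/C+O(\epsilon).$$

Suppose $\beta<\infty$. Then $\epsilon B=\beta+O(\epsilon)$. The $m$-th term of (3) is at least $m(A-D)$. Since $Ca>1$, the minimum is attained at some $m$ bounded independently of $\epsilon$. Therefore
$$\epsilon C'K=\min_{m\ge1}\big(C\max\{ma,\ \beta+(m-1)\gamma a\}-m\big)+O(\epsilon).$$
There is one block per strand, so the rate is $R^*+O(\epsilon)$.

Suppose $\beta=\infty$. If $g\ge D$, every term of (3) is at least $B-g$. If $g<D$, bound the maximum in (3) from below by a weighted average, giving weight $(D-g)/(A-g)$ to $mA$. The terms in $m$ cancel. In both cases,
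$$K_0\ge(B-g)\min\Big\{1,\ \frac{A-D}{A-g}\Big\}.$$
Both $|g|$ and $\omega$ are $O(\epsilon B)$. Hence the rate is at least
$$C\min\Big\{1,\ \frac{a-1/C}{a(1-\gamma)}\Big\}-O(\epsilon)=R^*-O(\epsilon).$$
By Theorems 7 and 11, it cannot asymptotically exceed $R^*$. ∎

Discarding the worse half of the messages leaves a maximal error probability of at most twice the original average. Theorems 7, 11 and 12 therefore prove Theorem 3.

## VI. Evaluating the Capacity

For finite $\beta$, define an integer $m^*\ge1$ and a remainder $\rho$ by
$$\beta-\gamma a=m^*a(1-\gamma)+\rho,\qquad0\le\rho<a(1-\gamma).$$

**Corollary 13.** *For $\beta<\infty$,*
$$\beta R^*=\begin{cases}0,&Ca\le1,\\ m^*(Ca-1)+\min\{C\rho,\ Ca-1\},&C\gamma a<1<Ca,\\ C\beta-1,&C\gamma a\ge1.\end{cases}$$

*Proof.* For $m\le m^*$, the expression inside the positive part in Theorem 3 is $C(\beta+(m-1)\gamma a)-m$. It has slope $C\gamma a-1$ in $m$, and equals $m^*(Ca-1)+C\rho$ at $m^*$. For $m>m^*$ it is $m(Ca-1)$.

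This gives the first two cases. In the third, every term is at least $C(\beta+(m-1)\gamma a)-m\ge C\beta-1$, with equality at $m=1$. ∎

Two thresholds thus govern the problem, for short and long strands alike. Positive rate is possible exactly when a shortest read can carry more than one index, that is, $Ca>1$. Once a shortest overlap can carry one index, that is, $C\gamma a\ge1$, the capacity is the same as if every strand were read whole.

We finally return to the noiseless problem. A multi-strand trace code in the sense of [1] must be decodable with no error. Its rate is normalized by the logarithm of the number of multisets of $k$ strands, which is $(1-1/\beta+o(1))N$ for $\beta>1$.

**Corollary 14.** *Let $\gamma a<1<a\le\beta<\infty$. The optimal asymptotic rate of multi-strand $(\ell_{\min},\ell_{\rm over})$-trace codes, normalized as in [1], is*
$$\frac{m^*(a-1)+\min\{\rho,\ a-1\}}{\beta-1}.$$

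*Proof.* Take $W$ to be the identity, so that $C=1$. Theorem 7 and Corollary 13 give the upper bound. Every message now has error probability $0$ or $1$. So a code with maximal error probability below $1$ is a trace code, and part 2 of Theorem 3 gives the lower bound. ∎

In this notation, the general lower and upper bounds of [5] are $m^*(a-1)/(\beta-1)$ and $(m^*(a-1)+\rho)/(\beta-1)$. The upper bound is shown there to be attained when $\ell_{\rm over}=0$ and $\rho<a-1$. By Corollary 14, it is attained exactly when $\rho\le a-1$, for every $\gamma<1/a$. For larger remainders the adversary does better by producing one extra read with longer overlaps.

## VII. Conclusion

We determined the capacity of multi-strand reconstruction from adversarially placed, partially overlapping reads with random substitutions, insertions and deletions. The noise enters the answer only through $C$. An adversary who sees the noisy copies does no more harm than one who cuts at fixed locations.

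The result has three limitations. For channels such as the deletion channel, $C$ itself is not known, so the theorem converts bounds on $C$ into bounds on $R^*$. The tables are obtained by random choice, and the degree of the polynomial running time grows as the rate approaches capacity. Finally, the read locations are worst-case but the edits are random. We have not determined the zero-error rate under a constant fraction of adversarial edits.
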